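# Global spectral coordinates for singular AKNS operators on [0,1] with real angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the AKNS operator on $[0,1]$ with singularity $a/x$. For every real $a\ge0$ and every $1<r<\infty$, we prove that the eigenvalues and norming constants form a global real-analytic coordinate system on $L^r\times L^r$, and we determine its range. The result extends to $a>-1/(2\max(r,r'))$, where $r'$ is the conjugate exponent. This bound is sharp, and for $a\neq0$ the exponents $r=1$ and $r=\infty$ cannot be included. We also solve the two-spectra problem and describe the isospectral sets.

## 1. Introduction

After separation of variables and a gauge transformation, a radial Dirac operator on a ball leads to the AKNS equation on $(0,1]$

$$
JY'-\frac ax\,\sigma_1Y+VY=\lambda Y,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\ \ 
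\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \ 
V=\begin{pmatrix}-q&p\\p&q\end{pmatrix}.\tag{1}
$$

The boundary conditions are

$$
\lim_{x\to0}x^aY_2(x)=0,\qquad Y(1)\cdot u_\beta=0,\qquad u_\beta=(\sin\beta,\cos\beta),\ \ \beta\in\mathbb R.\tag{2}
$$

For $a\ge0$, the first condition selects the same solutions as $Y_2(0)=0$. The parameter $a$ is an integer in dimension three and a half-integer in dimension two, where an Aharonov–Bohm flux can give it any real value. We identify $V$ with $(p,q)$, and we write $\mathcal L^r$ and $\mathcal L^r_{\mathbb C}$ for the real and complex spaces $L^r(0,1)\times L^r(0,1)$.

The regular case $a=0$ is well understood: see Grébert and Guillot [10], Albeverio, Hryniv and Mykytyuk [1], Hryniv [11], and Korotyaev and Zhang [13]. For $a\in\mathbb N$, Serier [16] proved that the eigenvalues $\lambda_n$ and norming constants $\kappa_n$ define a local diffeomorphism on $\mathcal L^2$ which is one-to-one on $H^1\times H^1$. Still for integer $a$, Albeverio, Hryniv and Mykytyuk [2, 3] treated $L^r$ potentials with $1<r<\infty$, described the spectral data and reconstructed the potential. For real $a\ge0$, Eckhardt, Kostenko and Teschl [8] proved that the spectral measure determines the potential. To our knowledge, for non-integer $a$ neither the range of the spectral map nor its local invertibility was known. The recent paper [9] concerns a different problem, in which spectra for two integer values of $a$ are given.

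We settle these questions. Let $X_r$ be the space of sequences $\big(\int_0^1f(t)e^{-2\pi int}dt\big)_{n\in\mathbb Z}$ with $f\in L^r_{\mathbb C}(0,1)$, normed by $\|f\|_r$. Let $X_{r,\mathbb R}$ be its subspace of real sequences. Thus $X_2=\ell^2$. Put

$$
\mu_n=\Big(n+\operatorname{sgn}(n)\frac a2\Big)\pi+\beta,\quad \omega_n=\pi\max(1,|n|),\quad
\tilde\lambda_n=\lambda_n-\mu_n,\quad \tilde\kappa_n=\log(\omega_n^a|\kappa_n|).\tag{3}
$$

The spectral map is $F(V)=(\tilde\lambda,\tilde\kappa)$. It differs from that of [16] only in the normalization of $\tilde\kappa$. Our main result, Theorem 4.1, says that if

$$
1<r<\infty,\qquad a>-\frac1{2\max(r,r')},\tag{4}
$$

then **$F$ is a real-analytic diffeomorphism from $\mathcal L^r$ onto the open convex set**

$$
\Omega_r=\{(\xi,\eta)\in X_{r,\mathbb R}^2:\ \mu_n+\xi_n<\mu_{n+1}+\xi_{n+1}\ \text{ for all }n\in\mathbb Z\}.
$$

For $r=2$ the condition is $a>-1/4$. Theorem 4.4 shows that the statement fails for every other pair $(a,r)$ with $a>-1/2$, $a\ne0$ and $1\le r\le\infty$. Conjugation by $J$ replaces $(a,V,\beta)$ by $(-a,-V,\beta+\pi/2)$. So the result also covers every $a<0$ with the condition $x^{-a}Y_1\to0$, and in particular the limit point range $a\le-1/2$.

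The methods of [2, 3, 16] reduce $a$ to zero by integer steps. Instead, we sum the Picard series in the algebra of Fourier multipliers of $L^r$. We then obtain a right inverse of $dF_0$ by duality between $r$ and $r'$.

Several ingredients come from earlier work. The weighted Picard iteration and the orthogonality relations follow [10, 16]. Fourier coefficient algebras were used to locate zeros in [12]. Reaching all data by moving finitely many of them is the method of Pöschel and Trubowitz [15], and related transformations of Dirac operators appear in [4, 7]. The uniqueness proof is a form of Levinson's argument [14].

## 2. The direct spectral problem

Unless (4) is mentioned, we assume only that

$$
1<r<\infty,\qquad 2a>-1/r'.\tag{5}
$$

Put $\gamma=|a|-a$. Then (5) gives $x^{-\gamma}\in L^{r'}$. Condition (4) gives in addition $x^{-\gamma}\in L^r$ and $\gamma<1/2$.

**Notations.** Let $e_1=(1,0)$, $\sigma_3=\operatorname{diag}(1,-1)$ and $U(\theta)=e^{-\theta J}$. For vectors, put $y^\perp=(y_2,-y_1)$ and $[y,z]=y_1z_2-y_2z_1=-y^\top Jz$. Then

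$$
u_\beta^\perp=U(\beta)e_1,\qquad [u_\beta^\perp,y]=u_\beta\cdot y,\qquad [U(\theta)e_1,U(\theta')e_1]=\sin(\theta-\theta').
$$

The matrices of the form $V$ are exactly those that anticommute with $J$. Facts on Bessel functions and on $X_r$ are collected in the Appendix.

### 2.1. Properties of solutions

Let $c_a=\sqrt\pi\,2^{-a}/\Gamma(a+\frac12)$.

**Lemma 2.1.** *Let $\lambda\in\mathbb C$ and $V\in\mathcal L^r_{\mathbb C}$. Equation (1) has a unique solution $\mathcal R(x,\lambda,V)$ with $x^{-a}\mathcal R_1\to c_a$ and $x^a\mathcal R_2\to0$ as $x\to0$. It has a unique solution $\rho(x,\lambda,V)$ with $\rho(1)=u_\beta^\perp$. Moreover:*

*(a) The functions $x^{-a}\mathcal R\in C[0,1]$ and $x^{|a|}\rho\in L^\infty$ are entire in $(\lambda,V)$, and the first equals $c_ae_1$ at $x=0$. The function $\mathcal R(1,\cdot,V)$ has exponential type at most $1$.*

*(b) Every solution $Y$ of (1) is $O(x^{-|a|})$ and satisfies $[\mathcal R,Y]=c_a\lim_{x\to0}x^aY_2$. If $\hat{\mathcal R}=\mathcal R(\cdot,\hat\lambda,\hat V)$, then*

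$$
[\hat{\mathcal R},Y](x)=[\mathcal R,Y]+\int_0^xY^\top(\hat\lambda-\lambda+V-\hat V)\hat{\mathcal R}\,dt.\tag{6}
$$

*Proof.* Equation (1) reads $Y'=\frac ax\sigma_3Y+J(V-\lambda)Y$. Define $y=x^{-a}\mathcal R$ by

$$
y(x)=c_ae_1+\int_0^x\operatorname{diag}\big(1,(t/x)^{2a}\big)J(V-\lambda)y\,dt .
$$

The kernel is bounded by the integrable function $t^{-\gamma}(|V|+|\lambda|)$. So the Picard series converges in $C[0,1]$, uniformly for bounded $(\lambda,V)$. Hölder's inequality gives $y_2=O(x^{1/r'})$, whence $x^a\mathcal R_2\to0$.

Gronwall's inequality, on $(0,\varepsilon]$ and then on $[\varepsilon,1]$, bounds the exponential type by $1+\varepsilon^{1-\gamma}/(1-\gamma)$ for every $\varepsilon>0$. Iteration from $x=1$, with $|(x/t)^{a\sigma_3}|=(t/x)^{|a|}$ for $x\le t$, gives the statements about $\rho$ and the bound on $Y$.

Now $\hat{\mathcal R}_2Y_1=O(x^{1/r'-\gamma})\to0$, and likewise for $\mathcal R$. Since $[\mathcal R,Y]$ is constant, $x^aY_2$ has a limit, and both Wronskians tend to $c_a$ times that limit. This proves the uniqueness of $\mathcal R$. Identity (6) follows by differentiating $[\hat{\mathcal R},Y]$. ∎

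Uniqueness gives the symmetries

$$
\mathcal R(x,-\lambda,p,q)=\sigma_3\mathcal R(x,\lambda,p,-q),\qquad \mathcal R(x,\lambda,V)=x^a\mathcal R(1,\lambda x,xV(x\,\cdot)),\tag{7}
$$

and the gauge identity

$$
\mathcal R(x,\lambda+z,V)=U(zx)\mathcal R(x,\lambda,V_z),\qquad V_z=VU(2zx)-\frac ax\sigma_1\big(U(2zx)-I\big).\tag{8}
$$

The map $(z,V)\mapsto V_z\in\mathcal L^r_{\mathbb C}$ is entire and bounded on bounded sets.

### 2.2. Spectra

The eigenvalues of (1)–(2) are the zeros of

$$
D(\lambda,V)=\mathcal R(1,\lambda,V)\cdot u_\beta=-[\mathcal R,\rho].
$$

Let $V$ be real. Taking $\hat{\mathcal R}=\overline{\mathcal R}$ and $Y=\mathcal R$ in (6) shows that these zeros are real.

For real $\lambda$, write $\mathcal R=|\mathcal R|U(\theta)e_1$ and $\rho=|\rho|U(\vartheta)e_1$, with continuous angles such that $\theta=0$ at $x=0$ and $\vartheta=\beta$ at $x=1$. Identity (6) and its analogue from $x=1$ give

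$$
\partial_\lambda\theta(x,\lambda)=\frac{\int_0^x|\mathcal R|^2}{|\mathcal R(x)|^2},\qquad
\partial_\lambda\vartheta(x,\lambda)=-\frac{\int_x^1|\rho|^2}{|\rho(x)|^2}.\tag{9}
$$

Since $D=-|\mathcal R(1)|\sin(\theta(1,\lambda)-\beta)$, the zeros of $D$ are simple. Lemma 2.3 below shows that $\theta(1,\cdot)$ maps $\mathbb R$ onto $\mathbb R$. We may therefore define $\lambda_n$ and $\kappa_n$, for $n\in\mathbb Z$, by

$$
\theta(1,\lambda_n)=\beta+n\pi,\qquad \mathcal R(\cdot,\lambda_n,V)=\kappa_n\,\rho(\cdot,\lambda_n,V).\tag{10}
$$

Then $(-1)^n\kappa_n>0$. By the implicit function theorem, $\lambda_n$ and $\kappa_n$ are real-analytic on $\mathcal L^r$.

### 2.3. $L^r$-estimates

**Proposition 2.2.** *There is an entire map $E:\mathbb C\times\mathcal L^r_{\mathbb C}\to X_r^2$, bounded on bounded sets, such that*

$$
(-1)^n\omega_n^a\,\mathcal R(1,\mu_n+\zeta,V)=U(\beta+\zeta)e_1+E_n(\zeta,V),\qquad n\in\mathbb Z.\tag{11}
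$$

*Proof.* In Steps 1–3 we take $\lambda=n\pi$ with $n\ge1$, and we extend sequences by zero to $n\le0$. The functions $R,S,\chi,\mathsf R,\mathsf S$ and the class $\mathcal T$ are defined in the Appendix.

*Step 1: the integral equation.* Put $y_n(x)=\lambda^a\chi(\lambda x)^{-a}\mathcal R(x,\lambda,V)$. Applying (6) to the free solutions $R(\lambda x)$ and $S(\lambda x)$ gives

$$
y_n(x)=\mathsf R(\lambda x)+\int_0^xG_n(x,t)V(t)y_n(t)\,dt,\tag{12}
$$

where

$$
G_n(x,t)=k_n(x,t)\,\mathsf S(\lambda x)\mathsf R(\lambda t)^\top-\mathsf R(\lambda x)\mathsf S(\lambda t)^\top,\qquad
k_n(x,t)=\Big(\frac{\chi(\lambda t)}{\chi(\lambda x)}\Big)^{2a}.
$$

We have $k_n=1+b(n\pi t)$ with $b(z)=\max(t/x,\chi(z))^{2a}-1$. This function vanishes for $z\ge1$ and satisfies

$$
\int_0^\infty|b'|\,dz=|1-(t/x)^{2a}|\le t^{-\gamma},\qquad |b'(z)|\le2|a|z^{2a-1}.
$$

By Lemma A.1(a), the entries of $(G_n(x,t))_n$ are multipliers of $X_r$ of norm at most $Ct^{-\gamma}$.

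By (5), we have $2a+1/s'>0$ for $s$ near $r$. For such $s$, Lemma A.1(b) gives, uniformly in $x$,

$$
\|(k_n(x,t)-1)_n\|_{X_s}\le C_st^{-1/s'}.
$$

*Step 2: the first iterate.* Let $y^{(j)}=(y_n^{(j)})_n$ be the term of degree $j$ in $V$ in the Picard series of (12). We claim that

$$
\sup_x\|y^{(1)}(x)\|_{X_r}\le C\|V\|_r .
$$

The factors $\mathsf R(n\pi x)$ and $\mathsf S(n\pi x)$ are uniformly bounded multipliers. It therefore suffices to estimate

$$
\int_0^xk_n(x,t)\,m(n\pi t)f(t)\,dt\qquad\text{and}\qquad\int_0^xm(n\pi t)f(t)\,dt .
$$

Here $f\in\{p,q\}$, and $m\in\mathcal T$ is $\mathsf R^\top\sigma\mathsf R$ or $\mathsf S^\top\sigma\mathsf R$ with $\sigma\in\{\sigma_1,\sigma_3\}$.

Since $U(z)^\top\sigma U(z)=\sigma U(2z)$, the principal part $m_\infty$ is a combination of $e^{2iz}$ and $e^{-2iz}$, with no constant term. Write

$$
k_nm=m_\infty+(m-m_\infty)+(k_n-1)m,
$$

and omit the last term for the second integral.

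The term $m_\infty$ produces the Fourier coefficients of $f\mathbf 1_{[0,x]}$ at $\pm n$, restricted to $n\ge1$. Their $X_r$ norm is at most $C\|f\|_r$. By Lemma A.1 and Step 1, each of the other two terms has $X_s$ norm at most $C_st^{-1/s'}$ for $s$ near $r$. Lemma A.2 proves the claim.

*Step 3: summation.* By Step 1 and Minkowski's inequality,

$$
\|y^{(j+1)}(x)\|_{X_r}\le C\|V\|_r\,\frac1{j!}\Big(C\int_0^xt^{-\gamma}|V|\,dt\Big)^j .
$$

Hence $\sum_{j\ge1}y^{(j)}(1)$ is a series of continuous homogeneous polynomials in $V$. It converges in $X_r^2$, uniformly on bounded sets.

The sequence $\big(R(n\pi)-U(n\pi-a\pi/2)e_1\big)_{n\geq1}$ lies in $X_r^2$ by Lemma A.1. Using (7) for $n<0$, we obtain

$$
(-1)^n\omega_n^a\mathcal R(1,n\pi,V)=U\big(-\operatorname{sgn}(n)a\pi/2\big)e_1+\mathcal E_n(V),\qquad n\in\mathbb Z,
$$

where $\mathcal E:\mathcal L^r_{\mathbb C}\to X_r^2$ is entire and bounded on bounded sets.

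*Step 4: the shift.* By (8), formula (11) holds with

$$
E_n(\zeta,V)=U(z)\mathcal E_n(V_z),\qquad z=\operatorname{sgn}(n)a\pi/2+\beta+\zeta .
$$

The projections onto $n>0$, $n=0$ and $n<0$ are bounded on $X_r$, so $E$ has the stated properties. ∎

### 2.4. Spectrum localization

**Lemma 2.3.** *Let $V\in\mathcal L^r$.*

*(a) As $\lambda\to\pm\infty$, $\theta(1,\lambda)=\lambda\mp a\pi/2+o(1)$. Hence $\lambda_n=\mu_n+o(1)$.*

*(b) For fixed $x\in(0,1]$, as $|\lambda|\to\infty$ in the half-plane $\pm\operatorname{Re}\lambda\ge0$,*

$$
\begin{aligned}
(\pm\lambda)^a\mathcal R(x,\lambda,V)&=U(\lambda x\mp a\pi/2)e_1+o\big(e^{x|\operatorname{Im}\lambda|}\big),\\
\rho(x,\lambda,V)&=U\big(\beta-\lambda(1-x)\big)e_1+o\big(e^{(1-x)|\operatorname{Im}\lambda|}\big).
\end{aligned}\tag{13}
$$

*(c) If an entire function is $o(|\lambda|^{-a}e^{|\operatorname{Im}\lambda|})$ and vanishes at every $\lambda_n(V)$, then it is zero.*

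*Proof.* (a) The elements of a compact subset of $X_r$ tend to zero uniformly. So (11) gives the first line of (13) for $x=1$ and real $\lambda$, uniformly over the potentials $tV$ with $0\le t\le1$.

This proves (a) up to a multiple of $2\pi$, which by continuity does not depend on $t$. For $t=0$, the angle $\theta(1,\lambda)$ vanishes at $\lambda=0$ and equals $k\pi$ at the $k$-th positive zero of $J_{a+1/2}$. That zero is $(k+a/2)\pi+o(1)$ [17], so the multiple is zero. Negative $\lambda$ follow from (7).

(b) By (7), it suffices to treat $\mathcal R$ at $x=1$. For $V=0$ the formula is Hankel's expansion. For general $V$, consider in the upper half-plane

$$
(\lambda+i)^ae^{i\lambda}\big(\mathcal R(1,\lambda,V)-\mathcal R(1,\lambda,0)\big).
$$

This function has exponential type and tends to zero along $\mathbb R$. On the imaginary axis it is $O(e^{\varepsilon|\lambda|})$ for every $\varepsilon>0$. By the Phragmén–Lindelöf theorems [6], it is bounded and tends to zero uniformly. Conjugation gives the lower half-plane.

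The formula for $\rho$ is the classical estimate for an AKNS system with integrable potential [1], applied on $[x,1]$.

(c) Consider the rectangle bounded by $\operatorname{Re}\lambda=\mu_{\pm N}\pm\pi/2$ and $|\operatorname{Im}\lambda|=N$. On its boundary, (13) gives $|D|\ge c|\lambda|^{-a}e^{|\operatorname{Im}\lambda|}$ for large $N$. Divide the function by $D$ and apply the maximum principle. ∎

By (b) and (c), real potentials with the same spectrum have the same function $D$.

## 3. Spectral data

### 3.1. The spectral map

Let $P_N$ denote multiplication by $\mathbf 1_{|n|>N}$. We use two consequences of the fact that $X_r$ is a Banach algebra.

First, expand $E(\zeta,V)=\sum_j\zeta^jE^{(j)}(V)$. For a *sequence* $\zeta\in X_r$, put

$$
E[\zeta,V]=(E_n(\zeta_n,V))_n=\sum_j\zeta^jE^{(j)}(V).
$$

By Cauchy's estimates, this map is entire on $X_r\times\mathcal L^r_{\mathbb C}$ and bounded on bounded sets. The same holds for $\partial_\zeta E$.

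Second, $\xi\mapsto(\log(1+\xi_n))_n$ is real-analytic from $\{\xi\in X_{r,\mathbb R}:\xi_n>-1\text{ for all }n\}$ to $X_{r,\mathbb R}$. To see this, apply the power series to the small tail $P_N\xi$, and treat the finitely many remaining entries separately.

**Theorem 3.1.** *$F$ is a real-analytic map from $\mathcal L^r$ to $\Omega_r$.*

*Proof.* By (11), $\mu_n+\zeta_n$ is an eigenvalue if and only if $\sin\zeta_n=u_\beta\cdot E_n(\zeta_n,V)$.

Fix $V_0\in\mathcal L^r$. By dominated convergence, $\sum_j\|P_NE^{(j)}(V_0)\|\to0$ as $N\to\infty$. So for large $N$ there is a complex ball $B$ centred at $V_0$ such that

$$
\|P_N(u_\beta\cdot E[\zeta,V])\|\le1/8\qquad\text{for }\|\zeta\|\le1,\ V\in B.
$$

By Cauchy's estimate, the map

$$
\zeta\mapsto\zeta-\sin\zeta+P_N(u_\beta\cdot E[\zeta,V])
$$

is then a uniform contraction of the ball $\|\zeta\|\le1/4$ of $P_NX_r$ into itself. Its fixed point $\zeta(V)$ is analytic on $B$, and is real for real $V$.

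For real $V\in B$ and $|n|>N$, the angle $\theta(1,\mu_n+\zeta_n(V))$ lies in $\beta+\pi\mathbb Z$ and depends continuously on $V$. At $V_0$ it equals $\beta+n\pi$ by Lemma 2.3(a), provided $N$ was chosen large enough. Therefore $\zeta(V)=P_N\tilde\lambda(V)$. The remaining finitely many entries are analytic, so $\tilde\lambda$ is real-analytic with values in $X_{r,\mathbb R}$.

Finally, (11) gives

$$
\omega_n^a|\kappa_n|=\cos\tilde\lambda_n+u_\beta^\perp\cdot E_n(\tilde\lambda_n,V).
$$

Taking logarithms proves the assertion for $\tilde\kappa$. ∎

### 3.2. Derivatives and orthogonality relations

Let $g_n=\mathcal R(\cdot,\lambda_n,V)/\|\mathcal R(\cdot,\lambda_n,V)\|_2$. Let $f_n$ be the real solution at $\lambda_n$ with $[g_n,f_n]=1$ and $\int_0^1f_n\cdot g_n=0$. Define

$$
y\odot z=(y_1z_2+y_2z_1,\ y_2z_2-y_1z_1),\qquad A_n=g_n\odot g_n,\qquad B_n=-f_n\odot g_n .
$$

Then $y^\top hz=h\cdot(y\odot z)$ for a potential $h$, and $A_n,B_n=O(x^{-\gamma})$. We write $\langle\cdot,\cdot\rangle$ for the integral of the dot product over $(0,1)$.

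**Proposition 3.2.** *We have $d\lambda_n(h)=\langle A_n,h\rangle$ and $d\tilde\kappa_n(h)=\langle B_n,h\rangle$. Under (4),*

$$
\langle A_n,A_m^\perp\rangle=\langle B_n,B_m^\perp\rangle=0,\qquad\langle B_n,A_m^\perp\rangle=\delta_{nm}.\tag{14}
$$

*Proof.* In (6), take $x=1$, $\lambda=\lambda_n(V)$, $\hat V=V+th$ and $\hat\lambda=\lambda_n(\hat V)$. Then $\hat{\mathcal R}(1)=(\kappa_n(\hat V)/\kappa_n(V))\mathcal R(1)$. Differentiation at $t=0$ gives

$$
d\tilde\kappa_n(h)\,[g_n,Y]=\int_0^1Y^\top\big(d\lambda_n(h)-h\big)g_n\,dx .
$$

The choices $Y=g_n$ and $Y=f_n$ give the two derivatives.

For solutions $y$ at $\lambda_n$ and $z$ at $\lambda_m$, direct expansion gives

$$
(g_n\odot y)\cdot(g_m\odot z)^\perp=(g_n\cdot g_m)[y,z]+[g_n,g_m](y\cdot z).
$$

If $n=m$, the right side is $|g_n|^2[y,z]$, which yields (14).

If $n\ne m$, it is the derivative of $[g_n,g_m][y,z]/(\lambda_n-\lambda_m)$. This product vanishes at $x=1$. By (6), $[g_n,g_m]=O(x^{2a+1})$, so the product is $O(x^{1-2\gamma})$ and vanishes at $x=0$ as well. ∎

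**Corollary 3.3.** *Under (4), $F$ has a real-analytic right inverse on a neighbourhood of $F(0)$.*

*Proof.* Take $V=0$. For finitely supported real $\xi,\eta$, put

$$
T(\xi,\eta)=\sum_n(\eta_nA_n^\perp-\xi_nB_n^\perp)\in\mathcal L^r.
$$

By (14), $dF_0\,T(\xi,\eta)=(\xi,\eta)$.

Condition (4) is symmetric in $r$ and $r'$. So Theorem 3.1 also shows that $dF_0:\mathcal L^{r'}\to X_{r'}^2$ is bounded. Hence, for $h\in\mathcal L^{r'}$,

$$
|\langle T(\xi,\eta),h^\perp\rangle|=\Big|\sum_n\big(\eta_n\langle A_n,h\rangle-\xi_n\langle B_n,h\rangle\big)\Big|\le C\big(\|\xi\|_{X_r}+\|\eta\|_{X_r}\big)\|h\|_{r'} .
$$

Thus $T$ extends to a bounded right inverse of $dF_0$ on $X_{r,\mathbb R}^2$. Apply the inverse function theorem to $F\circ T$. ∎

### 3.3. Darboux transformations

**Proposition 3.4.** *Assume (4). Let $V\in\mathcal L^r$, $n\in\mathbb Z$, $\nu\in(\lambda_{n-1},\lambda_{n+1})\setminus\{\lambda_n\}$ and $(-1)^n\kappa>0$. There is $\hat V\in\mathcal L^r$, real-analytic in $(V,\nu,\kappa)$, whose spectral data are those of $V$ with $(\lambda_n,\kappa_n)$ replaced by $(\nu,\kappa)$.*

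*Proof.* Put $g=\mathcal R(\cdot,\lambda_n,V)$ and $w=\mathcal R(\cdot,\nu,V)-\kappa\rho(\cdot,\nu,V)$.

*Step 1: $[g,w]$ has no zero on $[0,1]$.* By (6),

$$
[g,w](x)=\kappa D(\nu)+(\lambda_n-\nu)\int_0^xg\cdot w\,dt.\tag{15}
$$

This function is continuous on $[0,1]$. Its endpoint values $\kappa D(\nu)$ and $\kappa_nD(\nu)$ are nonzero.

Let $\theta_k=\theta(\cdot,\lambda_k)=\vartheta(\cdot,\lambda_k)+k\pi$. If $\nu>\lambda_n$, then (9) gives, on $(0,1)$,

$$
\theta_{n+1}-\pi<\vartheta(\cdot,\nu)+n\pi<\theta_n<\theta(\cdot,\nu)<\theta_{n+1}.
$$

Hence $[g,\mathcal R(\cdot,\nu)]<0<[g,\kappa\rho(\cdot,\nu)]$, and so $[g,w]<0$. If $\nu<\lambda_n$, the same argument with $\lambda_{n-1}$ gives $[g,w]>0$.

*Step 2: the new potential.* Let $\Pi(x)y=w\,[g,y]/[g,w]$ be the projection onto $w$ along $g$. Define

$$
\Sigma=\lambda_nI+(\nu-\lambda_n)\Pi,\qquad \hat V=V-\Sigma-J\Sigma J .
$$

The matrix $\hat V$ is real and anticommutes with $J$. By Lemma 2.1 and (15), $x^\gamma\Pi\in L^\infty$ depends analytically on $(V,\nu,\kappa)$. Since $x^{-\gamma}\in L^r$, so does $\hat V\in\mathcal L^r$.

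Put $Q=V-\frac ax\sigma_1$ and $\hat Q=\hat V-\frac ax\sigma_1$. For any solution $Y$ of (1), the function $\hat Y=(\lambda-\Sigma)Y$ satisfies

$$
\hat Y'-J(\hat Q-\lambda)\hat Y=\big(\lambda J(V-\hat V-\Sigma-J\Sigma J)+Z\big)Y,\tag{16}
$$

where $Z=-\Sigma'-\Sigma JQ+J\hat Q\Sigma$ does not depend on $\lambda$.

The coefficient of $\lambda$ vanishes by the choice of $\hat V$. Also, $\hat Y=0$ when $(Y,\lambda)$ is $(g,\lambda_n)$ or $(w,\nu)$. So $Zg=Zw=0$, and $Z=0$. Thus $\hat Y$ solves (1) with potential $\hat V$.

*Step 3: the new data.* For $\lambda\ne\lambda_n$ we claim that

$$
\mathcal R(x,\lambda,\hat V)=\Big(I-\frac{\nu-\lambda_n}{\lambda-\lambda_n}\,\Pi(x)\Big)\mathcal R(x,\lambda,V).
$$

The right side is a solution by Step 2. By (6), $\Pi\mathcal R=O(x^{a+1-\gamma})$. Since $\gamma<1/2$, this term changes neither of the two limits that characterize $\mathcal R$. This proves the claim.

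At $x=1$ we have $\Pi u_\beta^\perp=0$ and $u_\beta\cdot\Pi y=u_\beta\cdot y$. Therefore

$$
D(\lambda,\hat V)=\frac{\lambda-\nu}{\lambda-\lambda_n}D(\lambda,V),\qquad \mathcal R(1,\lambda_m,\hat V)=\kappa_mu_\beta^\perp\quad(m\ne n),
$$

and

$$
\mathcal R(1,\nu,\hat V)=(I-\Pi)\big(w(1)+\kappa u_\beta^\perp\big)=\kappa u_\beta^\perp .
$$

The numbering is unchanged, by Lemma 2.3(a). ∎

## 4. The inverse spectral problem

**Theorem 4.1.** *Under (4), and for every $\beta\in\mathbb R$, the map $F:\mathcal L^r\to\Omega_r$ is a real-analytic diffeomorphism. At every $V$,*

$$
(dF_V)^{-1}(\xi,\eta)=\lim_{N\to\infty}\sum_{|n|\le N}(\eta_nA_n^\perp-\xi_nB_n^\perp)\qquad\text{in }\mathcal L^r .
$$

*Proof.* The map $F$ is real-analytic by Theorem 3.1 and one-to-one by Theorem 4.3 below. It remains to construct a real-analytic right inverse near each $\tau\in\Omega_r$.

Call a *move* a passage between two points of $\Omega_r$ that changes $(\xi_n,\eta_n)$ for a single $n$ and does change $\xi_n$. Two points of $\Omega_r$ that differ in finitely many entries are joined by finitely many moves. Indeed, they lie in an open convex subset of a finite-dimensional affine space. In that subset, any two points of a small box are joined by at most two moves per index.

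For large $N$, the point

$$
\tau_0=F(0)+P_N(\tau-F(0))
$$

lies in the neighbourhood given by Corollary 3.3. It differs from $\tau$ in finitely many entries, so there is a chain of moves $\tau_0,\tau_1,\dots,\tau_k=\tau$.

For small $\delta\in X_{r,\mathbb R}^2$, the points $\tau_j+\delta$ still form a chain of moves. Corollary 3.3 provides a potential with data $\tau_0+\delta$. Applying Proposition 3.4 $k$ times produces a potential with data $\tau+\delta$, and this potential is real-analytic in $\delta$.

So $F$ is a diffeomorphism. The formula for $(dF_V)^{-1}$ follows from (14) for finitely supported sequences, and then by continuity. ∎

**Corollary 4.2.** *Assume (4).*

*(a) Each isospectral set is a real-analytic submanifold of $\mathcal L^r$, and $\tilde\kappa$ maps it diffeomorphically onto $X_{r,\mathbb R}$.*

*(b) The map $F$ remains a real-analytic diffeomorphism onto $\Omega_r$ if $\tilde\kappa_n$ is replaced by $\log(\omega_n^{2a}\|\mathcal R(\cdot,\lambda_n,V)\|_2^2)$.*

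*(c) Let $\beta<\beta^*<\beta+\pi$, and mark with a star the objects attached to $\beta^*$. Then $V\mapsto(\tilde\lambda,\tilde\lambda^*)$ is a real-analytic diffeomorphism from $\mathcal L^r$ onto*

$$
\{(\xi,\xi^*)\in X_{r,\mathbb R}^2:\ \mu_n+\xi_n<\mu_n^*+\xi_n^*<\mu_{n+1}+\xi_{n+1}\ \text{ for all }n\}.
$$

*Proof.* Part (a) is immediate.

(b) By (9), $\|\mathcal R(\cdot,\lambda_n,V)\|_2^2=-\kappa_n\partial_\lambda D(\lambda_n)$. So the new coordinate is $\tilde\kappa_n+\log d_n$, where

$$
d_n=(-1)^{n+1}\omega_n^a\,\partial_\lambda D(\lambda_n)=\cos\tilde\lambda_n-u_\beta\cdot\partial_\zeta E_n(\tilde\lambda_n,V)>0 .
$$

The sequence $\log d\in X_{r,\mathbb R}$ is real-analytic in $V$. It depends only on $\tilde\lambda$, because $D$ does. Hence the change of coordinates is a diffeomorphism of $\Omega_r$.

(c) The spectra interlace by (9) and (10). We have

$$
D^*(\lambda_n,V)=\kappa_n\sin(\beta^*-\beta),\tag{17}
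$$

and $D^*$ is determined by $\tilde\lambda^*$. So the two spectra determine $F(V)$, and hence $V$.

Conversely, take an interlacing pair $(\xi,\xi^*)$ and put $W=(F^*)^{-1}(\xi^*,0)$. Define

$$
e^{\eta_n}=\frac{(-1)^n\omega_n^aD^*(\mu_n+\xi_n,W)}{\sin(\beta^*-\beta)}
=\frac{\sin(\beta^*-\beta-\xi_n)+u_{\beta^*}\cdot E_n(\xi_n,W)}{\sin(\beta^*-\beta)} .
$$

The middle expression is positive, because $\lambda^*_{n-1}(W)<\mu_n+\xi_n<\lambda_n^*(W)$. The last expression shows that $\eta\in X_{r,\mathbb R}$ is real-analytic in $(\xi,\xi^*)$.

Let $V=F^{-1}(\xi,\eta)$. By (17), $D^*(\cdot,V)-D^*(\cdot,W)$ vanishes at every $\lambda_n(V)$. By Lemma 2.3 it is zero, so $\tilde\lambda^*(V)=\xi^*$. This gives a real-analytic inverse. ∎

### 4.1. A Borg–Levinson theorem on $\mathcal L^r$

For $a\ge0$, the next result is essentially contained in [8]. We give a direct proof, which also covers negative $a$.

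**Theorem 4.3.** *Under (5), $F$ is one-to-one on $\mathcal L^r$.*

*Proof.* Let $V$ and $W$ have the same spectrum, and use subscripts to indicate the potential. For fixed $x\in(0,1]$, consider the entire matrix function

$$
M(\lambda)=\mathcal R_W\rho_V^\top-\rho_W\mathcal R_V^\top .
$$

Since $\mathcal R_V\rho_V^\top-\rho_V\mathcal R_V^\top=D_VJ$, estimate (13) gives $M-D_VJ=o(|\lambda|^{-a}e^{|\operatorname{Im}\lambda|})$. Moreover,

$$
M(\lambda_n)=\big(\kappa_n(W)-\kappa_n(V)\big)\rho_W\rho_V^\top,\qquad MJ\mathcal R_V=-D_V\mathcal R_W.\tag{18}
$$

If $F(V)=F(W)$, Lemma 2.3(c) gives $M=D_VJ$. By (18), $\mathcal R_W=\mathcal R_V$.

Then $(V-W)\mathcal R_V=0$ almost everywhere for $\lambda=0$. A real symmetric trace-free $2\times2$ matrix with a nontrivial kernel is zero, so $V=W$. ∎

### 4.2. Sharpness of the range

The four cases below exhaust the pairs with $a>-1/2$, $a\neq0$ and $1\le r\le\infty$ that violate (4). In (c) and (d), $F$ is defined on bounded potentials by Theorem 3.1 with a large finite exponent.

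**Theorem 4.4.** *Let $a>-1/2$ and $a\ne0$.*

*(a) If $r<\infty$ and $2a\le-1/r'$, there is $V\in\mathcal L^r$ for which $\mathcal R(\cdot,\lambda,V)$ exists for no $\lambda$.*

*(b) If $1<r<\infty$ and $-1/r'<2a\le-1/r$, then $F(\mathcal L^r)\ne\Omega_r$.*

*(c) If $a>0$, no inequality $\|V\|_1\le C\|F(V)-F(0)\|_{X_1}$ holds on a neighbourhood of $0$ in $\mathcal L^\infty$.*

*(d) No inequality $\|F(V)-F(0)\|_{X_\infty}\le C\|V\|_\infty$ holds on a neighbourhood of $0$ in $\mathcal L^\infty$.*

*In none of these cases is the spectral map a $C^1$ diffeomorphism from $\mathcal L^r$ onto $\Omega_r$, where $r=1$ in (c) and $r=\infty$ in (d).*

*Proof.* (a) Take $p=0$ and $q=x^{-1-2a}/\log(e/x)$, which lies in $L^r$. Suppose $x^{-a}Y_1\to c_a$. Then

$$
(x^aY_2)'=-x^a(\lambda+q)Y_1\sim-\frac{c_a}{x\log(e/x)},
$$

so $x^aY_2$ is unbounded.

(b) Suppose $W\in\mathcal L^r$ has the same data as $V=0$, except that $\kappa_0(W)\ne\kappa_0(0)$. Put $\phi=\mathcal R(\cdot,\lambda_0,W)$ and $\psi=\mathcal R(\cdot,\lambda_0,0)$. By (18) and Lemma 2.3(c),

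$$
M=D_V\Big(J+\frac{c\,\phi\psi^\top}{\lambda-\lambda_0}\Big)
$$

for a constant $c\ne0$ independent of $x$. Hence

$$
(\lambda-\lambda_0)\mathcal R_W=(\lambda-\Sigma)\mathcal R_V,\qquad \Sigma=\lambda_0I+c\,\phi\psi^\top J .
$$

So the right side of (16), with $\hat V=W$ and $Y=\mathcal R_V$, vanishes for almost every $x$ and all $\lambda$. By (13), $\mathcal R_V(x,\lambda)$ takes every direction for arbitrarily large real $\lambda$. The coefficient of $\lambda$ in (16) is therefore zero. This gives

$$
W=-\Sigma-J\Sigma J=x^{2a}\big(c\,c_a^2\,\sigma_1+o(1)\big)\qquad(x\to0),
$$

which is not in $L^r$. This is a contradiction.

(c), (d) Work at $V=0$, with the constant potential $h=(1,0)$. The free equation gives

$$
(R_1^2-R_2^2)'=4R_1R_2+\frac{2a}z|R|^2,
$$

and $|R(z)|^2=1+O(1/z)$ at infinity. Thus, as $n\to+\infty$,

$$
\langle A_n,h\rangle=\frac{\int_0^{\lambda_n}2R_1R_2\,dz}{\int_0^{\lambda_n}|R|^2\,dz}\sim-\frac{a\log n}{\pi n}.
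$$

Let $\eta_n^N=\max(0,1-|n-2N|/N)$. These are the coefficients of a modulated Fejér kernel, so $\|\eta^N\|_{X_1}=1$. On the other hand,

$$
\Big|\sum_n\eta^N_n\langle A_n,h\rangle\Big|\ge c\log N\qquad\text{for large }N.\tag{19}
$$

Applying the inequality in (d) to $V=th$, pairing with $\eta^N$ and letting $t\to0$ would bound the left side of (19). This proves (d).

For (c), the potential $h_N=\sum_n\eta_n^NA_n^\perp$ is bounded. By (14) and Theorem 3.1,

$$
F(th_N)-F(0)=t(0,\eta^N)+o(t)\qquad\text{in }X_2^2\subset X_1^2 .
$$

The inequality in (c) would give $\|h_N\|_1\le C$. But $\langle h_N,h^\perp\rangle$ is the sum in (19), a contradiction. ∎

*Remark.* For $r=1$ and $r=\infty$, the theorem shows that the linear model $\Omega_r$ fails. It does not describe the actual set of spectral data for these exponents.

## Appendix

### A.1. Bessel functions

We use the standard expansions of [17]. The free equation with $\lambda=1$ on $(0,\infty)$ has the solution

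$$
R(z)=\sqrt{\pi z/2}\,\big(J_{a-1/2}(z),\,-J_{a+1/2}(z)\big).
$$

The function $z^{-a}R(z)$ is entire and equals $c_ae_1$ at $0$. Hence $\mathcal R(x,\lambda,0)=\lambda^{-a}R(\lambda x)$ for $\lambda>0$.

Choose a second real solution $S$ with $[R,S]=1$, as follows.

- If $a+\frac12\notin\mathbb Z$, take a multiple of $\sqrt z\,(J_{1/2-a},J_{-1/2-a})$. Then $z^aS$ is entire.
- Otherwise $a\ge\frac12$, and we take a multiple of $\sqrt z\,(Y_{a-1/2},-Y_{a+1/2})$. Then $z^aS=S^0+z^{2a}(\log z)S^1$ with $S^0$ and $S^1$ entire.

In both cases $(z^aS)'$ is integrable near $0$.

Let $\mathcal T$ be the algebra of finite sums $m(z)=\sum_{k\in\mathbb Z}e^{ikz}b_k(z)$ on $(0,\infty)$. Here each $b_k$ is locally absolutely continuous, with $b_k'\in L^1(0,1)$ and $b_k'=O(z^{-2})$ at infinity. The *principal part* of $m$ is $m_\infty(z)=\sum_kb_k(\infty)e^{ikz}$.

Put

$$
\chi(z)=\min(z,1),\qquad \mathsf R=\chi^{-a}R,\qquad \mathsf S=\chi^aS .
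$$

The facts above and Hankel's expansions, which may be differentiated, show that the entries of $\mathsf R$ and $\mathsf S$ belong to $\mathcal T$. Their principal parts are $U(z-a\pi/2)e_1$ and $U(z)v$, for a constant vector $v$.

### A.2. Technical lemmas

Let $1<s<\infty$. We use the following classical facts [18].

- $X_s$ is a Banach algebra under termwise multiplication. Its elements tend to zero and satisfy $\sup|\xi_n|\le\|\xi\|_{X_s}$.
- Conjugation, the reflection $n\mapsto-n$, and multiplication by $(e^{in\alpha})_n$ with $\alpha\in\mathbb R$ are isometries of $X_s$.
- By M. Riesz's theorem, the indicator functions of intervals of $\mathbb Z$ are uniformly bounded multipliers of $X_s$, and $P_N\to0$ strongly.
- The Dirichlet kernel estimate reads $\|\mathbf 1_{1\le n\le L}\|_{X_s}\le C_sL^{1/s'}$ for all $L>0$.
- For any sequence $\xi$, the norm $\|\xi\|_{X_s}$ is the supremum of $|\sum\xi_n\eta_n|$ over finitely supported $\eta$ with $\|\eta\|_{X_{s'}}\le1$. In particular, Minkowski's inequality holds for termwise integrals.

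**Lemma A.1.** *Let $t>0$, and let $b$ be locally absolutely continuous on $(0,\infty)$ with $b'\in L^1$. Let $b_t$ be the sequence $(b(n\pi t))_{n\ge1}$, extended by zero.*

*(a) $b_t$ is a multiplier of $X_s$ of norm at most $C_s(|b(\infty)|+\|b'\|_1)$.*

*(b) If $b(\infty)=0$, then $\|b_t\|_{X_s}\le C_st^{-1/s'}\int_0^\infty|b'(z)|z^{1/s'}dz$.*

*Consequently, for $m\in\mathcal T$, the multipliers $m_t$ are bounded uniformly in $t$, and $\|(m-m_\infty)_t\|_{X_s}\le C_{m,s}t^{-1/s'}$.*

*Proof.* Write

$$
b(n\pi t)=b(\infty)-\int_0^\infty b'(z)\,\mathbf 1_{n\le z/(\pi t)}\,dz .
$$

Apply Minkowski's inequality, with Riesz's theorem for (a) and the Dirichlet kernel estimate for (b). For the last assertion, the factors $e^{ikn\pi t}$ act isometrically, and $\int_0^\infty|b_k'|z^{1/s'}dz<\infty$ because $1/s'<1$. ∎

**Lemma A.2.** *Let $1<s_0<r<s_1<\infty$. Let $K(t)=(K_n(t))_n$ be termwise measurable on $(0,1)$, with $\|K(t)\|_{X_s}\le Lt^{-1/s'}$ for $s=s_0$ and $s=s_1$. Then*

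$$
\Big\|\int_0^1K(t)f(t)\,dt\Big\|_{X_r}\le CL\|f\|_r,
$$

*where $C$ depends only on the exponents.*

*Proof.* Let $f^*$ be the decreasing rearrangement of $|f|$. For $s=s_0$ and $s=s_1$, the $X_s$ norm of the integral is at most

$$
L\int_0^1t^{1/s-1}|f(t)|\,dt\le L\int_0^1t^{1/s-1}f^*(t)\,dt .
$$

So the operator is bounded from the Lorentz space $L^{s,1}$ to $X_s\cong L^s$. By the Marcinkiewicz theorem for Lorentz spaces [5, Section 5.3], a linear operator bounded from $L^{s_i,1}$ to $L^{s_i,\infty}$ for $i=0,1$ is bounded on $L^r$, with the corresponding norm estimate. ∎
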